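\documentclass[oneside,leqno,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Apol}{\mathcal{A}_{\mathrm{pol}}}
\newcommand{\Gpol}{\Gamma_{\mathrm{pol}}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\mx}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
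\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}

\begin{document}

\begin{center}
{\LARGE\sffamily\bfseries The Kodaira dimension of Siegel modular varieties\\[.3em] and sums of four squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Schellhammer proved that the moduli space $\Apol(n)$ of abelian varieties of dimension $g\geq3$ with a coprime polarisation and a full level-$n$ structure is of general type once $n$ exceeds a bound that grows with the polarisation. We give a short proof of his theorem, using theta constants of genus $4g$. It shows more: for every type of polarisation, $n\geq4$ suffices if $g=3$, and $n\geq3$ suffices if $g\geq4$.

\section{Introduction}

Let $V:=\Q^g\oplus\Q^g$ carry the form $\langle(u,v),(u',v')\rangle:=u\cdot v'-v\cdot u'$, and let matrices act on $V$ from the left. A \emph{polarised lattice} is a lattice $\fL\subset V$ of rank $2g$ that is contained in its dual $\fL^\vee$. An element of $\Sp(2g,\Q)$ brings it into the \emph{normal form} $\Delta\Z^g\oplus\Z^g$, where $\Delta=\diag(e_1,\dots,e_g)$ with positive integers $e_1|e_2|\dots|e_g$. We call $(e_1,\dots,e_g)$ its \emph{type} and $d:=e_g$ its \emph{exponent}; thus $d$ is the least positive integer with $d\fL^\vee\subset\fL$. Put
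\begin{align*}
\Gpol&:=\{\gamma\in\Sp(2g,\Q)\mid\gamma\fL=\fL\},\\
\Gpol(n)&:=\{\gamma\in\Gpol\mid(\gamma-1)\fL\subset n\fL\}.
\end{align*}
Dividing the Siegel upper half space $\fS_g$ by $\Gpol(n)$ gives the variety $\Apol(n)$, which classifies polarised abelian varieties of this type with a full level-$n$ structure.

For principal polarisations and $n=1$, this variety is of general type when $g\geq7$, by results of Tai \cite{Tai82}, Freitag \cite{F} and Mumford \cite{Mu83}. Tai \cite{Tai95} obtained the same for all types when $g\geq16$, and Horinaga and Maeda \cite{HM} recently added $g=12$ by means of the Ikeda lift. In genus 2, Hulek \cite{H} treated type $(1,d)$ with $n\geq4$ prime to $d$.

Schellhammer \cite{S} considers $g\geq3$ and types $(1,d_1,d_1d_2,\dots,d_1\cdots d_{g-1})$ with pairwise coprime $d_i$ and $d=d_1\cdots d_{g-1}\neq2$. His main theorem says that $\Apol(n)$ is of general type if $n\geq3$, $\gcd(n,d)=1$ and
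\begin{equation}\label{oldbound}
n>\frac{(2^g+1)\,d_2\cdots d_{g-2}}{(g+1)2^{g-3}}\,\min\{C'(d_1,\dots,d_{g-1}),\,C'(d_{g-1},\dots,d_1)\},
\end{equation}
where
$$C'(x_1,\dots,x_{g-1}):=x_1\max\Big\{1,\ \frac1{\sqrt3}\max_{2\leq r\leq g}\Big(\prod_{i=1}^{r-1}x_i^i\Big)^{1/r}\Big\}.$$
The following statement contains his theorem (see Corollary~\ref{old}).

\begin{mainthm}
Let $g\geq2$ and $n\geq3$, and take a polarisation of any type, with exponent $d$. Then $\Apol(n)$ is of general type if
$$n>\frac{12}{g+1},\qquad\text{or if $d$ is odd and}\quad n>\frac{2^g+1}{(g+1)2^{g-3}}.$$
\end{mainthm}

As usual, the task is to find a modular form whose order of vanishing on the boundary is large compared with its weight. In \cite{H} and \cite{S} it is a symmetrisation of the product of the even theta constants of genus $g$. To control it, \cite{S} classifies and counts the cusps, computes the branching of three maps and generalises an inequality of Barnes and Cohn.

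We need none of these steps. By writing $d$ as a sum of four squares we make $\Gpol$ act on a self-dual lattice of rank $8g$, and we multiply the theta constants of genus $4g$ in one orbit. An element of order three shows that at least a third of the factors vanish on any given boundary divisor. The symmetry under the quaternions bounds their order from below, in the same way for all divisors.

The self-dual lattice is a version of Zarhin's trick \cite{Z}. The idea of obtaining paramodular forms by pulling back quaternionic theta series was used by Tai \cite{Tai95}; see the account in \cite[Section~II.2]{HS}. Related theta series are studied by B\"ocherer and Schulze-Pillot \cite{BS}. What we add are the two estimates in Theorem~\ref{vanishing} and Lemma~\ref{third}. Apart from elementary facts, we quote only Lagrange's four-square theorem, the theta transformation formula and the basic properties of toroidal compactifications.

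For $\alpha=\mx ABCD$ we write $(F|_k\alpha)(\tau):=\det(C\tau+D)^{-k}F\big((A\tau+B)(C\tau+D)^{-1}\big)$. We say that a symmetric matrix $T$ \emph{occurs} in a Fourier series $\sum_Tc(T)e^{2\pi i\tr(T\tau)}$ if $c(T)\neq0$.

\section{Vanishing on the boundary}

We begin with the standard criterion for general type, in a form that mentions no fan.

\begin{lem}[Criterion]\label{criterion}
Let $g\geq2$, let $\Gamma\subset\Sp(2g,\Q)$ be a neat arithmetic group and let $F\neq0$ be a modular form of weight $k>0$ for $\Gamma$. Let $\nu>k/(g+1)$ be rational. Suppose that $\tr(TB)\geq\nu$ whenever $\alpha\in\Sp(2g,\Q)$, $T$ occurs in $F|_k\alpha$, and $B\neq0$ is positive semi-definite with $\alpha\mx1B01\alpha^{-1}\in\Gamma$. Then $\Gamma\backslash\fS_g$ is of general type.
\end{lem}

\begin{proof}
We use the following facts from \cite[Chapters~III and~IV]{AMRT} and \cite[Section~3]{Mu77}; see also \cite[Section~1]{Tai82}. The quotient has a smooth projective toroidal compactification. Its canonical class is $K=(g+1)L-D$, where $D$ is the reduced boundary divisor and $L$, the bundle of modular forms of weight~1, is big. Each component of $D$ belongs to a ray of a fan. The primitive generator of this ray is an element $\alpha\mx1B01\alpha^{-1}\in\Gamma$ as in the statement, and the order of $F$ along the component is the minimum of $\tr(TB)$ over the $T$ occurring in $F|_k\alpha$.

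Hence $kL-\nu D$ is the class of an effective $\Q$-divisor, and
$$\nu K=\big(\nu(g+1)-k\big)L+(kL-\nu D)$$
is big.
\end{proof}

\subsection{Theta constants of a self-dual lattice}

In this subsection the genus is an arbitrary integer $r\geq1$.

\begin{defi}[Characteristics]
A \emph{characteristic} of a self-dual lattice $M\subset\Q^r\oplus\Q^r$ is a map $Q:M\to\Z/2\Z$ with
$$Q(m+m')=Q(m)+Q(m')+\langle m,m'\rangle.$$
\end{defi}

A characteristic factors through $M/2M$, so there are only finitely many. Those of $\Z^{2r}$ are the maps $Q(u,v)=u\cdot v+a\cdot u+b\cdot v$ with $a,b\in\Z^r$ taken modulo 2. For such a $Q$ and $Z\in\fS_r$ let
$$\Theta_Q(Z)=\Theta_{a,b}(Z):=\Big(\sum_{y\in a+2\Z^r}e^{\frac{\pi i}4\,y\cdot Zy+\frac{\pi i}2\,y\cdot b}\Big)^8$$
be the eighth power of the classical theta constant. The transformation formula (\cite[Chapter~V]{I}, \cite[Section~I.3]{F}) states that
$$\Theta_{a,b}(Z+B)=\Theta_{a,\,b+Ba+\diag B}(Z)\quad\text{and}\quad\Theta_{a,b}(-Z^{-1})=\det(Z)^4\,\Theta_{b,a}(Z)$$
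for integral symmetric $B$. These substitutions generate $\Sp(2r,\Z)$, so $\Theta_Q|_4\mu=\Theta_{Q\circ\mu}$ for all $\mu\in\Sp(2r,\Z)$.

For an arbitrary pair $(M,Q)$ choose $\sigma\in\Sp(2r,\Q)$ with $\sigma M=\Z^{2r}$ and put $\Theta_{M,Q}:=\Theta_{Q\circ\sigma^{-1}}|_4\sigma$. By the transformation formula this does not depend on $\sigma$, and therefore
\begin{equation}\label{natural}
\Theta_{M,Q}|_4\alpha=\Theta_{\alpha^{-1}M,\,Q\circ\alpha}\qquad\text{for all }\alpha\in\Sp(2r,\Q).
\end{equation}

\begin{lem}[Fourier expansion]\label{expansion}
Let $U:=\{u\mid(u,0)\in M\}$ and let $X$ be the projection of $M$ to the second summand $\Q^r$.
\begin{enumerate}
\item[(a)] We have $X\cdot U\subset\Z$, the set
$$X_Q:=\{x\in X\mid x\cdot u\equiv Q(u,0)\bmod2\ \text{ for all }u\in U\}$$
is a coset of $2X$, and $\Theta_{M,Q}(Z)=\big(\sum_{x\in X_Q}c_x\,e^{\frac{\pi i}4x\cdot Zx}\big)^8$ with bounded constants $c_x$.
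\item[(b)] If $M=U\oplus X$ and $Q(u,v)=u\cdot v$, then $\Theta_{M,Q}(Z)\neq0$ for purely imaginary $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
A basis of the primitive Lagrangian sublattice $U\oplus0$ extends to a symplectic basis of $M$. So we may take $\sigma=\mx A*0{\tp A^{-1}}$, and then $U=A^{-1}\Z^r$ and $X=\tp A\Z^r$. If $Q\circ\sigma^{-1}$ corresponds to $(a,b)$, then $Q(u,0)=a\cdot Au$, which gives $X_Q=\tp A(a+2\Z^r)$. Since $\sigma Z-AZ\,\tp A$ is a constant real matrix, the substitution $x=\tp Ay$ proves (a).

In case (b) we may take $\sigma$ block diagonal. Then $a=b=0$, and for purely imaginary $Z$ all terms of the theta series are positive.
\end{proof}

\subsection{Quaternionic symmetry}

Let $\HH=\Q+\Q\qi+\Q\qj+\Q\qk=\Q^4$ be the algebra of rational Hamilton quaternions. Its standard scalar product satisfies $x\cdot x=x\bar x$. We now take $r=4g$ and identify
$$\Q^{4g}\oplus\Q^{4g}=\HH^g\oplus\HH^g=\HH\otimes V,\qquad\langle x\otimes z,\,y\otimes w\rangle=(x\cdot y)\langle z,w\rangle.$$
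Endomorphisms of $V$ act on the second tensor factor. They commute with the left multiplications by $\qi,\qj,\qk$ on the first factor, which preserve both the scalar product and the symplectic form.

For a matrix $A$, let $\tilde A$ arise by replacing each entry $a$ with the block $a1_4$. For a self-dual lattice $M\subset\HH\otimes V$ with characteristic $Q$ define
$$f_{M,Q}(\tau):=\Theta_{M,Q}(\tilde\tau),\qquad\tau\in\fS_g.$$
Since $\det\tilde A=(\det A)^4$, equation \eqref{natural} gives
\begin{equation}\label{weight16}
f_{M,Q}|_{16}\,\alpha=f_{\alpha^{-1}M,\,Q\circ\alpha}\qquad\text{for all }\alpha\in\Sp(2g,\Q).
\end{equation}

\begin{thm}[Order of vanishing]\label{vanishing}
Assume that $M$ and $Q$ are invariant under $\qi$ and $\qj$. Let $S$ be a rational positive semi-definite $g\times g$ matrix such that $N:=\mx0S00$ maps $M$ into itself, and let $T$ occur in $f_{M,Q}$. Then $\tr(TS)\geq0$. If $Q(m)=1$ for some $m\in M\cap(\HH\otimes NV)$, then $\tr(TS)\geq4$.
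\end{thm}

\begin{proof}
Consider the positive semi-definite form $h(x,y):=x\cdot\tilde Sy$ on $\HH^g$. For $x\in\HH^g$ define the symmetric matrix $T_x$ by $\tr(T_x\tau)=\frac18\,x\cdot\tilde\tau x$. By Lemma~\ref{expansion}(a), $T$ is a sum of eight matrices $T_x$ with $x\in X_Q$. So $\tr(TS)$ is the mean of eight values $h(x,x)$ with $x\in X_Q$, and in particular it is non-negative.

Fix $x\in X_Q$. The inclusion $NM\subset M$ says that $\tilde SX\subset U$, so $h$ is integral on $X$. The coset $X_Q=x+2X$ is stable under $\qi$ and $\qj$, so $\frac12(x+\qi x)$ and $\frac12(x+\qj x)$ lie in $X$. The maps $\qi,\qj,\qk$ preserve $h$ and have square $-1$. They are therefore skew-adjoint, and $x,\qi x,\qj x$ are pairwise orthogonal for $h$. Hence
$$\tfrac14\,h(x,x)=h\big(\tfrac12(x+\qi x),\,\tfrac12(x+\qj x)\big)\in\Z.$$

A vector $m$ as in the statement has the form $(\tilde Sy,0)$ with $y\in\HH^g$. By the definition of $X_Q$, the number $h(x,y)=x\cdot\tilde Sy$ is an odd integer. As $h$ is semi-definite, this forces $h(x,x)>0$, and so $h(x,x)\geq4$.
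\end{proof}

\section{How to get from $\A_{4g}$ to $\Apol(n)$}\label{construction}

For a polarised lattice $\fL$ let $R(\fL)$ be the ring of endomorphisms of $V$ that map each of $\fL$ and $\fL^\vee$ into itself. For every $n\geq1$ we have
\begin{equation}\label{ring}
\Gpol(n)=\Sp(2g,\Q)\cap\big(1+nR(\fL)\big).
\end{equation}
Indeed, if $\gamma\in\Gpol(n)$, $y\in\fL^\vee$ and $z\in\fL$, then $\langle(\gamma-1)y,z\rangle=\langle y,(\gamma^{-1}-1)z\rangle\in n\Z$, so $(\gamma-1)\fL^\vee\subset n\fL^\vee$. The other inclusion holds because symplectic matrices have determinant~1.

For the rest of this section, $\fL$ is in normal form and its exponent $d$ is square-free.

\subsection{The lattice}

Let $\cO:=\Z+\Z\qi+\Z\qj+\Z\qk$. By the four-square theorem there is a $q\in\cO$ with $\bar qq=d$. Put
$$M:=\cO\otimes\fL+\cO q\otimes\fL^\vee\ \subset\ \HH\otimes V.$$
By construction, $M$ is stable under $\qi$, $\qj$ and $R(\fL)$, and hence under $\Gpol$.

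\begin{lem}[Zarhin's trick]\label{selfdual}
The lattice $M$ is self-dual.
\end{lem}

\begin{proof}
The lattice $\fL$ is an orthogonal sum of lattices $P$ of rank 2 with $P^\vee=e^{-1}P$, where $e|d$. Accordingly, $M$ is the orthogonal sum of the lattices $I\otimes P$ with $I:=\cO+e^{-1}\cO q$. Right multiplication by $q$ scales the scalar product by $d$, so the duals of $\cO$ and $\cO q$ are $\cO$ and $d^{-1}\cO q$. The dual of $I\otimes P$ is therefore $I'\otimes P$ with
$$I':=e^{-1}\cO\cap d^{-1}\cO q.$$
From $d\cO\subset\cO q\subset\cO$ and $e|d$ we get $I\subset I'$. Conversely, if $x\in I'$ then $ex$ and $\frac dex$ lie in $I$. As $d$ is square-free, $e$ and $\frac de$ are coprime, and so $x\in I$.
\end{proof}

\subsection{The modular form}

The projections of $V$ onto its two summands lie in $R(\fL)$. So $M=U\oplus X$ in the notation of Lemma~\ref{expansion}, and $Q_0(u,v):=u\cdot v\bmod2$ is a characteristic of $M$. It is invariant under $\qi$ and $\qj$, and so is every member of its orbit
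$$\cQ:=\{Q_0\circ\gamma\mid\gamma\in\Gpol\}.$$
By \eqref{weight16}, the group $\Gpol$ permutes the functions $f_{M,Q}$ with $Q\in\cQ$ transitively. By Lemma~\ref{expansion}(b), $f_{M,Q_0}$ is not identically zero. Hence
$$F:=\prod_{Q\in\cQ}f_{M,Q}$$
is a non-zero modular form of weight $16|\cQ|$ for $\Gpol$. It remains to count the factors to which the second estimate of Theorem~\ref{vanishing} applies.

\begin{lem}[Counting characteristics]\label{third}
For every primitive $z\in\fL$ there is an $m\in M\cap(\HH\otimes z)$ such that $Q(m)=1$ for at least $\delta|\cQ|$ of the $Q\in\cQ$. Here $\delta:=\frac13$ if $d$ is even, and $\delta:=\frac{2^{g-1}}{2^g+1}\geq\frac13$ if $d$ is odd.
\end{lem}

\begin{proof}
Let $d$ be even. By Lemma~\ref{split} there is an orthogonal summand $\Z z+\Z w$ of $\fL$ with $\langle z,w\rangle=e$ and $e|d$. Define $\rho\in\Gpol$ by $z\mapsto w\mapsto-z-w$ on this summand and by the identity on its complement. Put $m:=1\otimes z$ if $e$ is odd, and $m:=q\otimes e^{-1}z$ if $e$ is even. Then $m\in M$, and $\langle m,\rho m\rangle$ equals $e$ or $d/e$, respectively, so it is odd. From $m+\rho m+\rho^2m=0$ we obtain
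$$Q(m)+Q(\rho m)+Q(\rho^2m)=1$$
for every characteristic $Q$. The three sets $\{Q\in\cQ\mid Q(\rho^lm)=1\}$, $l=0,1,2$, therefore cover $\cQ$. They have the same size because $\rho$ permutes them cyclically.

Let $d$ be odd, and put $m:=1\otimes z$. We count the pairs $(Q,y)\in\cQ\times\fL/2\fL$ with $Q(1\otimes y)=1$. By Lemma~\ref{transitive}, every $y\neq0$ belongs to the same number $c$ of pairs. Since $\cQ$ is an orbit, every $Q$ belongs to as many pairs as $Q_0$. For $y=(\Delta a,b)$ we have $Q_0(1\otimes y)\equiv a\cdot b$, which is odd for $2^{g-1}(2^g-1)$ classes. Thus $c\,(2^{2g}-1)=2^{g-1}(2^g-1)|\cQ|$, that is, $c=\delta|\cQ|$.
\end{proof}

\section{General type results}

The assumption that $d$ is square-free is removed by the usual enlargement of the lattice.

\begin{lem}[Square-free exponent]\label{squarefree}
For every polarised lattice $\fL$ of exponent $d$ there is a polarised lattice $\fL'$ with $R(\fL)\subset R(\fL')$ whose exponent is a square-free divisor of $d$.
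\end{lem}

\begin{proof}
Suppose $p^2|d$ for a prime $p$. Put $s:=d/p$ and $\fL':=\fL+s\fL^\vee$. The form is integral on $\fL'$ because $d|s^2$. Both $\fL'$ and its dual $\fL^\vee\cap s^{-1}\fL$ are stable under $R(\fL)$. The exponent of $\fL'$ divides $s$, since $s(\fL')^\vee\subset s\fL^\vee\subset\fL'$. Now use induction on $d$.
\end{proof}

\begin{thm}[General type for all polarisations]\label{main}
Let $g\geq2$ and $n\geq3$, and let $\fL$ be a polarised lattice of exponent $d$. Assume that $n>\frac{12}{g+1}$, or that $d$ is odd and $n>\frac{2^g+1}{(g+1)2^{g-3}}$. Then $\Apol(n)$ is of general type.
\end{thm}

\begin{proof}
Replacing $\fL$ by the lattice $\fL'$ of Lemma~\ref{squarefree} preserves the hypothesis and, by \eqref{ring}, can only enlarge $\Gpol(n)$. A finite cover of a variety of general type is of general type. So we may assume that $d$ is square-free and that $\fL$ is in normal form. Let $M$, $\cQ$, $F$ and $\delta$ be as in Section~\ref{construction}. The hypothesis gives $n\delta(g+1)>4$.

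The group $\Gpol(n)$ is neat, because a root of unity that is congruent to 1 modulo $n\geq3$ equals 1. We apply Lemma~\ref{criterion} to $F$ with
$$k:=16|\cQ|\quad\text{and}\quad\nu:=4n\delta|\cQ|>\frac k{g+1}.$$

Let $\alpha$ and $B$ be as in that lemma, and put $S:=B/n$ and $N:=\mx0S00$. By \eqref{ring} we have $\alpha N\alpha^{-1}\in R(\fL)$, so $N$ maps $\alpha^{-1}M$ into itself. As $\alpha$ commutes with $\qi$ and $\qj$, Theorem~\ref{vanishing} applies to every factor of
$$F|_k\alpha=\prod_{Q\in\cQ}f_{\alpha^{-1}M,\,Q\circ\alpha}.$$
Since $N\neq0$, the space $\alpha NV$ contains a primitive vector $z$ of $\fL$. Let $m$ be given by Lemma~\ref{third}. Then $\alpha^{-1}m$ lies in $\alpha^{-1}M\cap(\HH\otimes NV)$, and $Q\circ\alpha$ takes the value 1 on it for at least $\delta|\cQ|$ of the $Q$. Each of these factors contributes at least 4 to $\tr(TS)$, and the others contribute at least 0. So every $T$ occurring in $F|_k\alpha$ satisfies
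$$\tr(TB)=n\tr(TS)\geq4n\delta|\cQ|=\nu,$$
as required.
\end{proof}

\begin{cor}[Schellhammer's theorem]\label{old}
Let $g\geq3$, and let the type be $(1,d_1,\dots,d_1\cdots d_{g-1})$ with $d=d_1\cdots d_{g-1}\neq2$. If $n\geq3$ satisfies \eqref{oldbound}, then $\Apol(n)$ is of general type. Neither the coprimality of the $d_i$ nor $\gcd(n,d)=1$ is needed.
\end{cor}

\begin{proof}
Theorem~\ref{main} applies unless $g=n=3$ and $d$ is even. In that case $d\geq4$, and we show that \eqref{oldbound} fails. It would say that $C'(x_1,x_2)<\frac43$ for one of the two orderings $(x_1,x_2)$ of $d_1,d_2$. If $x_1\geq2$, then $C'(x_1,x_2)\geq2$. If $x_1=1$, then $x_2\geq4$ and $C'(x_1,x_2)\geq\sqrt[3]{16}/\sqrt3>\frac43$.
\end{proof}

\begin{rem}
Theorem~\ref{main} gives general type from the following levels on.
$$\begin{array}{c|ccc}
 &g=2&g=3&g\geq4\\\hline
d\text{ odd}&4&3&3\\
d\text{ even}&5&4&3
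\end{array}$$
For the type $(1,9,90)$, for example, $n\geq4$ suffices, whereas \cite{S} requires $n\geq113$. The first column contains the theorem of Hulek quoted above, since $\gcd(4,d)=1$ forces $d$ to be odd. For $g,n\geq3$, the only case about which the theorem makes no claim is $g=n=3$ with $d$ even.
\end{rem}

\section{Appendix: Technical lemmata}

Both lemmata are known; the first is the rank-one case of \cite[Theorem~2.5]{BS}. In both, $\fL$ is a polarised lattice of exponent $d$.

\begin{lem}\label{split}
Let $d$ be square-free and let $z\in\fL$ be primitive. Then $\fL$ has an orthogonal summand $\Z z+\Z w$ such that $e:=\langle z,w\rangle$ is a positive divisor of $d$.
\end{lem}

\begin{proof}
Define $e>0$ by $\langle z,\fL\rangle=e\Z$. Since $z$ is primitive we have $\langle z,d\fL^\vee\rangle=d\Z$, and so $e|d$. Since $d$ is square-free,
$$\langle z,\,e\fL+d\fL^\vee\rangle=e^2\Z+d\Z=e\Z.$$
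Choose $w\in e\fL+d\fL^\vee$ with $\langle z,w\rangle=e$. Both $z$ and $w$ lie in $\fL\cap e\fL^\vee$. Hence the orthogonal projection $y\mapsto e^{-1}\big(\langle y,w\rangle z-\langle y,z\rangle w\big)$ maps $\fL$ onto $\Z z+\Z w$.
\end{proof}

\begin{lem}\label{transitive}
If $d$ is odd, then $\Gpol$ acts transitively on the non-zero elements of $\fL/2\fL$.
\end{lem}

\begin{proof}
If $z,z'\in\fL$ and $\langle z,z'\rangle$ is odd, then the transvection $y\mapsto y+\langle z+z',y\rangle(z+z')$ lies in $\Gpol$ and sends $z$ to $z'$ modulo $2\fL$. The form is non-degenerate on $\fL/2\fL$, and this space is not the union of two hyperplanes. So for any two non-zero classes there is a third that pairs oddly with both.
\end{proof}

\end{document}
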